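\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\vr}{\varrho}
\newcommand{\e}{\mathrm e}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{Finite-time blow-up arbitrarily close to local sensing in a three-dimensional chemotaxis--fluid system with signal consumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the chemotaxis--Navier--Stokes system
\[
\left\{\begin{array}{rcl}
n_t+u\cdot\na n&=&\na\cdot\big(c^{-\al}\na n-\chi nc^{-\al-1}\na c\big),\\[1mm]
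c_t+u\cdot\na c&=&\Delta c-nc,\\[1mm]
u_t+(u\cdot\na)u&=&\Delta u+\na P+n\na\Phi,\qquad\na\cdot u=0,
\end{array}\right.
\]
in an arbitrary smoothly bounded domain $\Om\subset\R^3$. The choice $\chi=\al$ gives the local sensing model with motility $c^{-\al}$.

For all $\chi>\al>0$ we construct classical solutions with positive initial data for $n$ and $c$ which blow up in finite time at a prescribed point. Their initial data are dense in $L^1$, and their velocity stays bounded in $L^p$ for every finite $p$. The fluid-free system is included. For $\chi=\al$, on the other hand, no blow-up with such a velocity bound is possible. Thus singularly enhanced diffusion does not prevent blow-up, and local sensing lies exactly on the boundary of the blow-up regime.
\end{abstract}

\section{Introduction}
{\bf Does starvation-driven diffusion prevent blow-up?}\quad
Keller and Segel \cite{KS} described bacteria which consume their attractant by
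\begin{equation}\label{KS}
n_t=\na\cdot\big(D(c)\na n-nS(c)\na c\big),\qquad c_t=\Delta c-nc,
\end{equation}
and Tuval et al.\ \cite{Tuval} added the interaction with a fluid; see \cite{LW} for a survey. For $D\equiv S\equiv1$, the Neumann problem has recently been shown to have global classical solutions in every dimension \cite{SWY}. Much less is known if $S(c)/D(c)=\chi/c$, as suggested by the Weber--Fechner law, because consumption drives $c$ towards the singularity of this quotient.

Starving organisms may also move faster, which leads to $D(c)=c^{-\al}$. Fuest and Winkler \cite{FW} express the hope that this enhancement improves regularity. The results supporting it concern local sensing, where $S=-D'$ and the first equation becomes $n_t=\Delta(nc^{-\al})$. In this case global weak solutions exist in every dimension \cite{TW}, and global classical solutions exist in planar domains, both without fluid \cite{WinGN} and with Navier--Stokes coupling \cite{FW}. All these proofs use a duality argument which needs the exact relation $S=-D'$. They leave open whether regularity is due to the strong diffusion or to this relation.

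Blow-up results for consumption systems concern rather different settings. They include parabolic--elliptic problems with prescribed boundary signal and with diffusion that weakens at large densities (see \cite{WW} and the account in \cite{WinCrit}), and self-similar solutions of models with non-diffusing signal \cite{RZ}. Some further self-similar solutions, which are one-dimensional or have infinite mass, are discussed in \cite{Jin}.

\medskip\noindent
{\bf Main results: Blow-up beyond local sensing.}\quad
We answer the question above in three dimensions. Consider
\begin{equation}\label{0}
\left\{\begin{array}{ll}
n_t+u\cdot\na n=\na\cdot\big(c^{-\al}\na n-\chi nc^{-\al-1}\na c\big),&x\in\Om,\ t>0,\\[1mm]
c_t+u\cdot\na c=\Delta c-nc,&x\in\Om,\ t>0,\\[1mm]
u_t+(u\cdot\na)u=\Delta u+\na P+n\na\Phi,\quad\na\cdot u=0,&x\in\Om,\ t>0,\\[1mm]
\partial_\nu n=\partial_\nu c=0,\quad u=0,&x\in\partial\Om,\ t>0.
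\end{array}\right.
\end{equation}
By a classical solution on $[0,T)$ we mean one for which $n,c,u$ belong to $C^{2,1}(\bom\times[0,T))$, with $n\ge0$ and $c>0$.

\begin{theo}\label{theo1}
Let $\chi>\al>0$. Then there is $a\in(0,\frac13)$, depending only on $\chi/\al$, with the following property. Let $\Om\subset\R^3$ be a bounded domain with smooth boundary, $\Phi\in W^{2,\infty}(\Om)$, $x_0\in\Om$ and $\varepsilon>0$. Let $n_\star,c_\star\in L^1(\Om)$ be nonnegative and $u_\star\in L^2_\sigma(\Om)$. Then there exist $T_*\in(0,\varepsilon)$, $C>0$ and a classical solution of \eqref{0} on $[0,T_*)$ such that
\begin{equation}\label{dense}
\|n(\cdot,0)-n_\star\|_{L^1(\Om)}+\|c(\cdot,0)-c_\star\|_{L^1(\Om)}+\|u(\cdot,0)-u_\star\|_{L^2(\Om)}<\varepsilon,
\end{equation}
that with $\vr:=T_*-t+|x-x_0|^{2/(1-a)}$ we have
\begin{equation}\label{rate}
\frac1{C\vr}\le n\le\frac C\vr\quad\text{and}\quad\frac1C\vr^{a/\al}\le c\le C\vr^{a/\al}\qquad\text{in }\bom\times[0,T_*),
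\end{equation}
and that
\begin{equation}\label{ubd}
\sup_{t\in(0,T_*)}\|u(\cdot,t)\|_{L^p(\Om)}<\infty\qquad\text{for all }p\in[1,\infty).
\end{equation}
If $\Phi\equiv0$ and $u_\star=0$, one can achieve $u\equiv0$, so that $(n,c)$ solves the fluid-free system.
\end{theo}

Here $\al$ may be arbitrarily large, and $\chi$ may be arbitrarily small as long as it exceeds $\al$. The following complement shows that the inequality $\chi>\al$ cannot be relaxed to $\chi\ge\al$.

\begin{theo}\label{theo2}
Let $\Om$ and $\Phi$ be as above, let $\chi=\al>0$ and $T\in(0,\infty)$, and consider a classical solution of \eqref{0} on $[0,T)$ with $\sup_{t<T}\|u(\cdot,t)\|_{L^8(\Om)}<\infty$. Then $n$, $\frac1c$ and $\na c$ are bounded in $\Om\times(0,T)$.
\end{theo}

We do not decide the cases $0<\chi<\al$ and $\al=0$, and we make no claim about the stability of the blow-up.

\medskip\noindent
{\bf Main ideas.}\quad
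With $\theta:=\chi/\al$, $g:=c^{-\chi}$ and $z:=\chi ng$, the first two equations in \eqref{0} become
\begin{equation}\label{zg}
(\partial_t+u\cdot\na)\frac zg=\na\cdot\big(g^{\frac1\theta-1}\na z\big),\qquad
g_t+u\cdot\na g=\Delta g-\frac{\chi+1}\chi\frac{|\na g|^2}g+z.
\end{equation}
Where $c$ is small, the cells diffuse much faster than the signal. This suggests the limit system
\begin{equation}\label{lim}
\Big(\frac zg\Big)_t=\na\cdot\big(g^{\frac1\theta-1}\na z\big),\qquad g_t=z.
\end{equation}
The core of the paper is Section~\ref{s2}, where a shooting argument yields a self-similar solution of \eqref{lim} for every $\theta>1$. It describes a shell of cells which eats its way into a shrinking core that is richer in signal, and in which cells are therefore slower.

In Sections~\ref{s3} and~\ref{s4} we restore signal diffusion, fluid and boundary as perturbations. Viscosity is treated in this spirit in \cite{MRRS}, and so is the fluid in the construction of blow-up for the Keller--Segel--Navier--Stokes system with signal production in \cite{LZ}. We need no information on unstable modes. Instead we construct a right inverse of the linearized operator in weighted spaces, as is done for minimal cones in \cite{CHS}, using the Fourier--Laplace transform for periodic operators (cf.\ \cite{Taubes}). Theorem~\ref{theo2} is proved in Section~\ref{s5}.

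\section{A self-similar solution of \eqref{lim}}\label{s2}
Throughout Sections~\ref{s2}--\ref{s4} we fix $\theta>1$. For $a\in(0,\frac13]$ let
\[
b:=\frac{1-a}2,\qquad\beta:=3b-1\in[0,\tfrac12),\qquad\gamma:=\frac\beta{1+\beta}.
\]
For $t<0$ we write $r=|x|$ and $s=\ln(r^{1/b}/|t|)$, and we look for solutions of \eqref{lim} in the form
\begin{equation}\label{ans}
\bar h=\frac{b^2r^2}{|t|Z(s)},\qquad\bar g=\bar h^\theta,\qquad\bar z=\theta\bar g\,\frac{N(s)}{|t|}.
\end{equation}
These functions solve \eqref{lim} if
\begin{equation}\label{ode}
Z'=Z(1-N),\qquad U'=(1+\beta)(N-U),\qquad N'=Z(N-\gamma U)-\theta N(N-a).
\end{equation}
Indeed, let $k:=N/|t|$ and $m:=r^3U/(3|t|)$. The first equation gives $\bar h_t=k\bar h$ and $r\bar h_r=(N-a)\bar h/b$. The second gives $m_r=r^2k$ and $m_t=br^3(N-\gamma U)/t^2$. The third then says that $m_t=r^2(\bar hk_r+\theta k\bar h_r)$, and it remains to differentiate in $r$.

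The equilibrium $(Z,U,N)=(0,a,a)$ has the eigenvalues $1-a$, $-1-\beta$ and $-\theta a$. We always consider the solution on its unstable manifold with $Z\sim\e^{(1-a)s}$ as $s\to-\infty$. It is an analytic function of $\xi=\e^{(1-a)s}=r^2/|t|^{2b}$ near $\xi=0$, depends continuously on $a$, and satisfies
\begin{equation}\label{start}
N=a+\frac{(1-\gamma)a}{1-a+\theta a}\,\xi+O(\xi^2).
\end{equation}
As long as $N\ge0$ we have $Z,U>0$, $Z'\le Z$ and $N'\le(Z+\theta a)N$, so the solution can be continued. We only use it up to the first zero of $N$. Let
\[
F:=N-\gamma U,\quad E:=N+N',\quad R:=\frac NU,\quad\sigma:=-\frac{U'}U,\quad Y:=\frac Z{(1+\beta)\theta},
\]
and $N_1:=a+\frac1\theta$, $N_2:=a+\frac32+\frac2{3\theta}$. Direct computation gives
\begin{gather}
U'+U=(1+\beta)F,\qquad F'=E-(1+\beta)F,\qquad E=ZF+\theta N(N_1-N),\label{id1}\\
N''=ZE-(N+\beta)ZF-\theta(2N-a)N'.\label{id2}
\end{gather}
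In particular, $F$ has the sign of $1-\sigma$. Since $U$ is a weighted average of past values of $N$, we have $U<N$ on every interval $(-\infty,s]$ on which $N'\ge0$. Moreover,
\begin{equation}\label{low}
\frac N{1+\beta}\le F\le N\quad\text{and}\quad(\ln N)'\ge\theta(Y-N+a)\ge\tfrac23Z-\theta N\qquad\text{wherever }U\le N.
\end{equation}

The shooting argument rests on the following transversality properties.

\begin{lem}\label{l1}
\begin{itemize}
\item[(i)] At a zero of $N'$ we have $N''=Z\{N-(N+\beta)F\}=Z\{(1-N)F-\gamma U'\}$.
\item[(ii)] At a zero of $E$ with $N\in[N_1,N_2]$ we have $E'>0$.
\item[(iii)] At a zero of $R'$ we have $E=(1-\sigma)N$ and
\[
R''/R=\theta\sigma N-(\theta(N-a)-\sigma)(N-1).
\]
If moreover $R''=0$, $N>1$ and $F>0$ there, then $R'''>0$.
\item[(iv)] $N$ cannot remain above a constant larger than $1$ on an interval $(s_0,\infty)$.
\end{itemize}
\end{lem}
\begin{proof}
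(i) follows from \eqref{id1} and \eqref{id2}.

(ii) At a zero of $E$ these identities give $E'=N\Psi(N-a)$ with the concave function $\Psi(y):=\theta(2y+a)-1-(y+b)(\theta y-1)$. We have $\Psi(\frac1\theta)=1+\theta a$. For $y=\frac32+\frac2{3\theta}$, the inequality $b<\frac12$ yields $\Psi(y)>\theta y(\frac32-y)+y-\frac12=\frac y3-\frac12>0$.

(iii) With $K:=ZF/N=Z(1-\gamma/R)$ we have $(\ln R)'=K-\theta(N-a)+\sigma$ and $\sigma=(1+\beta)(1-R)$. At a zero of $R'$, therefore, $N'=-\sigma N$, $K'=K(1-N)$ and $R''/R=K(1-N)-\theta N'$, which gives the first claim. If also $R''=0$, then $N''=\sigma^2N$ and $\theta\sigma N=K(N-1)>0$. Hence
\[
R'''/R=K(N-1)^2+K\sigma N-\theta\sigma^2N=K\{(N-1)^2+\sigma\}>0.
\]

(iv) Otherwise $Z\to0$, so that eventually $(\ln N)'\le Z-\theta(N-a)\le-\frac12$.
\end{proof}

We call the solution \emph{unimodal} if there are $s_1<s_2$ such that $N>0$ on $(-\infty,s_2]$ and
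\begin{equation}\label{uni}
N'>0\text{ on }(-\infty,s_1),\quad N'<0\text{ on }(s_1,s_2],\quad R'<0\text{ on }[s_1,s_2],\quad F(s_2)=0.
\end{equation}
Let $\mc A$ be the set of all $a\in(0,\frac13)$ for which the solution is unimodal and there is a finite $s_3>s_2$ with $F<0<N$ on $(s_2,s_3)$ and $N(s_3)=0$. The desired profile will correspond to $\sup\mc A$. To control this limit we must prevent additional oscillations from appearing as $a$ varies. This is the purpose of the next two lemmas.

\begin{lem}\label{l2}
A unimodal solution satisfies $N(s_1)>N_2$ and $N(s_2)>N_1$, and $E<0$ at all points of $[s_1,s_2]$ where $N\le N_2$. The set $\mc A$ is open.
\end{lem}
\begin{proof}
As $F=U(R-\gamma)$, we have $E(s_2)=F'(s_2)<0$, and so $N(s_2)>N_1$ by \eqref{id1}. By Lemma~\ref{l1}(ii), $E$ has no zero in the final part of $[s_1,s_2]$ on which $N\le N_2$. Since $E(s_1)>0$, it follows that $N(s_1)>N_2$. Now $N''(s_1)<0$ by Lemma~\ref{l1}(i), and for $a\in\mc A$ we also have $N'(s_3)=ZF(s_3)<0$. Thus $s_1,s_2,s_3$ are simple zeros of $N',F,N$, respectively. Together with \eqref{start} this proves openness.
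\end{proof}

\begin{lem}\label{l3}
Suppose that $N'\ge0$ on $(-\infty,s_1]$, and that at some $s_0\le s_1$ either
\[
\text{(i)}\ \ N\ge1-8^{-1/2}\text{ and }Y\le1,\qquad\text{or}\qquad\text{(ii)}\ \ \tfrac12\le N\le1\text{ and }Y\le N.
\]
Then $N(s_1)<N_2$.
\end{lem}
\begin{proof}
Since $N'(s_1)\ge0$ implies $N-a\le Z/\theta<\frac32Y$ at $s_1$, it suffices to show $Y(s_1)\le1+\frac4{9\theta}$.

(i) Wherever $N\le1\le Y$, \eqref{low} gives $\theta Y'=\theta(Y-YN)\le(\ln N)'$, and $Y'\le0$ wherever $N\ge1$. Hence $\theta(Y-1)_+-\ln\min\{N,1\}$ is nonincreasing. The claim follows because $-\ln(1-8^{-1/2})=0.436\ldots<\frac49$.

(ii) Let $D:=Y-N$. Wherever $D>0$ and $\frac12\le N\le1$, we have $N'\ge ND$ and thus
\[
\tfrac12\big(D^2+(1-N)^2\big)'=DY(1-N)-(D+1-N)N'\le D^2(1-2N)\le0.
\]
So $D_+^2+(1-N)^2\le\frac14$ on $[s_0,s_1]$ as long as $N\le1$. If $Y(s_1)>1$, then $Y$ crosses the value $1$ upwards at some point. There $N\le1$ and $2(1-N)^2\le\frac14$, so that (i) applies.
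\end{proof}

We next show that $\mc A$ contains all small $a$. In the following two proofs $a\le\frac19$, so that $\beta\ge\frac13$ and $\gamma\ge\frac14$.

\begin{lem}\label{l4}
For all small $a$ the solution is unimodal, and $N(s_2)\to\infty$ as $a\searrow0$.
\end{lem}
\begin{proof}
\emph{Step 1.} At a first zero of $N'$ we have $N''\le0$, so Lemma~\ref{l1}(i) gives $N\ge1-\beta>\frac12$. Hence $N$ increases as long as $N\le\frac12$. During this time $Z'\ge Z/2$ and $(\ln N)'\le Z$, whence $\ln(N/a)\le2Z$. By \eqref{low}, $N$ does reach $\frac12$, and then $Z\ge Z_a:=\frac12\ln\frac1{2a}$. For small $a$, \eqref{low} shows that $N'$ stays positive up to a point $s_0$ with $N(s_0)=1$ and $Z(s_0)\ge Z_a$.

\emph{Step 2.} Fix $M>2$, and let $[s_0,s_*)\subset[s_0,s_0+1)$ be the maximal interval on which $U<\min\{N,M\}$. The equation for $U$ gives $\int_{s_0}^{s_*}N\le2M$. Therefore $Z\ge Z_a\e^{-2M}$ and
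\[
(\ln N)'\ge\tfrac23Z_a\e^{-2M}-\theta N\qquad\text{on }[s_0,s_*].
\]
Let $a$ be small, depending on $M$. Integrating this inequality shows that $s_*=s_0+1$ would contradict $\int N\le2M$. It also gives $N'>0$ wherever $N\le M$. Hence $N>1$ on $(s_0,s_*]$, and $N(s_*)=U(s_*)$ is impossible, since it would require $N'(s_*)\le U'(s_*)=0$. Thus $U(s_*)=M<N(s_*)$.

After $s_*$, $U$ increases as long as $N>U$. By Lemma~\ref{l1}(iv) there is a first point $\bar s$ with $N(\bar s)=U(\bar s)=:K$, and $K\ge M$. So $K\to\infty$ as $a\searrow0$. We have $N'(\bar s)\le0$, and by Lemma~\ref{l1}(i) every zero of $N'$ in $(s_0,\bar s]$ has $N''<0$. Hence there is exactly one such zero $s_1$. As $U(s_1)<N(s_1)$, we have $s_1<\bar s$, and $R'<0$ on $[s_1,\bar s]$.

\emph{Step 3.} Let $[\bar s,s_2]\subset[\bar s,\bar s+1]$ be the maximal interval on which $F\ge0$. There $\sigma\le1$, so that $N\ge\gamma U\ge K/12$. For large $K$, Lemma~\ref{l1}(iii) gives $R''<0$ at every zero of $R'$ in this interval. Hence $R'$ remains negative, and so does $N'$, because $R\le1$. From $N'(\bar s)\le0$ we get $Z(\bar s)\le\frac32\theta K$. Together with $Z'\le-(K/12-1)Z$, this gives $\int_{\bar s}^{s_2}Z\le36\theta$ for $K\ge24$. Consequently
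\[
-\ln12\le\ln\frac{N(s_2)}K\le36\theta-\theta\Big(\frac K{12}-1\Big)(s_2-\bar s).
\]
For large $K$ we obtain $s_2<\bar s+1$, and thus $F(s_2)=0$.
\end{proof}

The strict inequality $\theta>1$ is used only in the next lemma.

\begin{lem}\label{l5}
All sufficiently small $a>0$ belong to $\mc A$.
\end{lem}
\begin{proof}
Translate $s$ so that $s_2=0$, and let $L:=N(0)=\gamma U(0)$, which is large by Lemma~\ref{l4}. The function $H:=\frac U{1+\beta}-\frac{N-a}Z$ is bounded near $-\infty$ and satisfies
\[
H'+H=(\theta-1)\frac{N(N-a)}Z\ge0\qquad\text{on }(-\infty,0].
\]
Hence $H(0)\ge0$, which means that $Z(0)\ge\beta(1-a/L)\ge\frac14$.

On $[0,2]$, as long as $N\ge0$, we have $\gamma U\ge L\e^{-3}>N_1$. By \eqref{id1}, every zero of $F$ in this range has $F'<0$, so $F<0$ for $s>0$. It remains to show that $N$ vanishes somewhere in $(0,2]$.

Suppose not. Then $|F|\le\gamma U\le L$ on $[0,2]$. Also $N'\le-\theta N(N-a)$ gives $N\le a+\frac1s$, so that $|F|\ge\frac12L\e^{-3}$ on $[1,2]$. With $I(s):=\int_0^sN$ we have $Z=Z(0)\e^{s-I}$ and
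\begin{equation}\label{key}
\big(N\e^{\theta I-\theta as}\big)'=Z(0)\,F\,\e^{(\theta-1)I+(1-\theta a)s}.
\end{equation}
Integration over $(0,2)$ yields $Z(0)\e^{(\theta-1)I(1)}\le C$, where constants depend only on $\theta$. Since $\theta>1$ and $Z(0)\ge\frac14$, we obtain $I(1)\le C$, and the right-hand side of \eqref{key} is at least $-CL$ on $[0,1]$. It follows that $N\ge\kappa L$ on $[0,\kappa]$ for some $\kappa=\kappa(\theta)\in(0,1)$. So $\kappa^2L\le I(1)\le C$, which is false for large $L$.
\end{proof}

We can now pass to the limit.

\begin{lem}\label{l6}
The number $a:=\sup\mc A$ is smaller than $\frac13$. The corresponding solution is unimodal, exists on $\R$, and satisfies $F<0<N$ on $(s_2,\infty)$.
\end{lem}
\begin{proof}
Take $\mc A\ni a_j\to a$ such that the associated points converge to limits $s_1\le s_2\le s_3$, which lie in $(-\infty,\infty]$ by \eqref{start}. By Lemma~\ref{l2}, the limit solution satisfies
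\begin{itemize}
\item $N'\ge0$ on $(-\infty,s_1)$;
\item $N'\le0$, $R'\le0$ and $N\ge N_1$ on $(s_1,s_2)$, with $E\le0$ wherever $N<N_2$;
\item $F\le0\le N$ on $(s_2,s_3)$.
\end{itemize}

\emph{The points $s_1,s_2$ are finite.} Suppose $s_1=\infty$. Then $N\le1$ by Lemma~\ref{l1}(iv), so $Y$ is nondecreasing, and \eqref{low} forces $Y\le1-a$. Boundedness of $Y$ implies $N\to1$. Hence Lemma~\ref{l3}(i) applies to $a_j$ for large $j$, contradicting Lemma~\ref{l2}. So $s_1<\infty$, $N'(s_1)=0$ and $N(s_1)\ge N_2$. If $s_2=\infty$, then eventually $N<N_2$ by Lemma~\ref{l1}(iv). This gives $N'\le-N$, contradicting $N\ge N_1$.

Thus $F(s_2)=0$ and $N(s_2)\ge N_1$. It follows that $\gamma>0$, that is, $a<\frac13$. Since $F(s_1)>0$ and $N(s_2)>0$, we also have $s_1<s_2<s_3$.

\emph{All inequalities are strict.} At a zero of $N'$ in $(-\infty,s_1)$ we would have $N''=0$, so that $F=N/(N+\beta)$. By \eqref{low}, then, $1-\beta\le N\le1$ and $Y\le N$. Lemma~\ref{l3}(ii) would give $N(s_1)<N_2$, which is false.

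We have $R'(s_1)<0$, so by analyticity $R$ decreases strictly on $[s_1,s_2]$, and $F>0$ on $[s_1,s_2)$. At a zero of $R'$ in $(s_1,s_2)$ we would have $R''=0$ and $E=(1-\sigma)N>0$, hence $N\ge N_2$. Lemma~\ref{l1}(iii) would give $R'''>0$, contradicting $R'\le0$.

If $F=F'=0$ at a point where $N>0$, then $E=0$ and $N=N_1$ by \eqref{id1}, and $F''=E'>0$. This cannot happen in $[s_2,s_3)$, where $F\le0$. Nor can $N$ vanish there, because $N'<0$ at its zeros. Therefore $R'(s_2)<0$, and $F<0<N$ on $(s_2,s_3)$.

Finally, $N'(s_2)<0$ because $E(s_2)<0$. At a zero of $N'$ in $(s_1,s_2)$ we would have $E>0$, hence $N\ge N_2$, and $U'>0$ because $R'<0$. Then $N''<0$ by Lemma~\ref{l1}(i), contradicting $N'\le0$ on both sides.

So the solution is unimodal. If $s_3$ were finite, $a$ would belong to the open set $\mc A$, which is impossible.
\end{proof}

From now on $a$ denotes this number. We let
\[
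\HH:=\R^3\times(-\infty,0),\qquad\vr(x,t):=|t|+|x|^{1/b},
\]
and write $f\simeq\tilde f$ if $f/\tilde f$ lies between two positive constants. Note that $2b=1-a$ and $2<\frac1b<3$.

\begin{lem}\label{l7}
The functions in \eqref{ans} form a smooth solution of \eqref{lim} in $\HH$ and extend continuously to $\overline\HH\setminus\{(0,0)\}$. They satisfy $\bar h\simeq\vr^{-a}$, $\bar z\simeq\bar g/\vr$, $|\bar z_t|\le C\bar z/\vr$ and
\[
|D_x^k\bar g|\le C\bar g\vr^{-kb},\qquad|D_x^k\bar z|\le C\bar z\vr^{-kb}\qquad\text{for }k\in\{1,2\}.
\]
\end{lem}
\begin{proof}
Since $\vr=|t|(1+\e^s)$ and the solution is analytic in $\xi$, only large $s$ need attention. By \eqref{id1}, $\e^sU$ decreases on $(s_2,\infty)$, and $N,|F|\le U$ there. Hence $\e^{-s}Z$ has a positive limit.

If $y'=Zy+O(U)$ and $y$ is bounded, integration from $+\infty$ gives $y=O(\e^{-s}U)$. By \eqref{id1} this applies to $F$. Thus $ZF$, $N'$ and $E$ are $O(U)$, and by \eqref{id2} it applies to $E$ as well. It follows that $\e^sU$ and $\e^sN$ have positive limits, that $|N'|+|N''|\le CN$, and that $|E|\le C\e^{-s}N$. The claims follow from $r\partial_r=b^{-1}\partial_s$ and $(N/|t|)_t=E/t^2$.
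\end{proof}

\section{A right inverse for the linearization of \eqref{lim}}\label{s3}
Given $g_t=z$, the first equation in \eqref{lim} is equivalent to
\[
\mc E(z,g):=z_t-\frac{z^2}g-g^{1/\theta}\Big(\Delta z-\frac{\theta-1}\theta\,\frac{\na g\cdot\na z}g\Big)=0.
\]
By Lemma~\ref{l7},
\begin{equation}\label{exp}
\frac1{\bar z}\mc E\big(\bar z(1+\phi),\bar g(1+\psi)\big)=\phi_t-\bar h(1+\psi)^{1/\theta}\Delta\phi+\frac1\vr G\big(x,t;\phi,\psi,\vr^b\na\phi,\vr^b\na\psi\big).
\end{equation}
Here $G(x,t;0)=0$, and $G(x,t;y)$ has derivatives of all orders in $y$ which are bounded for $(x,t)\in\HH$ and $|y|\le\frac12$. Moreover, $G$ is invariant under the dilation $\Lambda(x,t):=(\e^bx,\e t)$. We solve $(\bar g\psi)_t=\bar z\phi$ by
\[
\psi=\mc V\phi:=\frac1{\bar g}\int_{-\infty}^t\bar z\phi\,d\tau,
\]
and define
\[
\mc L\phi:=\phi_t-\bar h\Delta\phi+\frac1\vr\,G_y(x,t;0)\cdot\big(\phi,\mc V\phi,\vr^b\na\phi,\vr^b\na\mc V\phi\big).
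\]

Let $S_\lambda:=\{(x,t)\in\HH\mid\lambda\le\vr<\e\lambda\}$, with time slices $S_\lambda(t)$. For $\sigma\in\R$ put
\begin{gather*}
\|f\|_\sigma:=\sup_{\lambda>0}\lambda^{-\sigma-\frac{1+3b}6}\|f\|_{L^6(S_\lambda)},\qquad
\langle f\rangle_\sigma:=\sup_{\lambda>0,\,t<0}\lambda^{-\sigma-\frac b2}\|f(\cdot,t)\|_{L^6(S_\lambda(t))},\\
[\phi]_\sigma:=\|\phi\|_\sigma+\|\na\phi\|_{\sigma-b}+\|D^2\phi\|_{\sigma-2b}+\|\phi_t\|_{\sigma-1}.
\end{gather*}
In the first two expressions, functions on subsets of $\HH$ are extended by zero. The parabolic Sobolev embedding for $W^{2,1}_6$ and scaling give
\begin{equation}\label{emb}
|\phi|+\vr^b|\na\phi|\le C[\phi]_\sigma\,\vr^\sigma.
\end{equation}
For $\sigma<\theta a$ we further have
\begin{equation}\label{V}
|\mc V\phi|+\vr^b|\na\mc V\phi|\le C\vr^\sigma\sup_\HH\frac{|\phi|+\vr^b|\na\phi|}{\vr^\sigma},\qquad
\langle D^2(\bar g\mc V\phi)\rangle_{\sigma-\theta a-2b}\le C[\phi]_\sigma.
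\end{equation}
The first bound follows from $\int_{-\infty}^t\vr^{-1-\eta}d\tau=\vr^{-\eta}/\eta$ for $\eta>0$. For the second, we split $S_\lambda(t)\times(-\infty,t)$ along the sets $S_\ell$ with $\ell=\e^j\lambda$, $j\ge0$. By the inequalities of Minkowski and H\"older, $S_\ell$ contributes at most
\[
C\ell^{5/6}\|D^2(\bar z\phi)\|_{L^6(S_\ell)}\le C[\phi]_\sigma\,\ell^{\sigma-\theta a-2b+b/2},
\]
and the exponent is negative.

\begin{lem}\label{l8}
There are $\mu\in(0,\frac a8)$, $C>0$ and a linear operator $\mc R$ such that $\mc L\mc Rf=f$ in $\HH$ and $[\mc Rf]_\mu\le C\|f\|_{\mu-1}$ whenever $\|f\|_{\mu-1}<\infty$.
\end{lem}
\begin{proof}
For $\zeta\in\mathbb C$, let $X^\zeta$ be the space of complex-valued $\phi$ with $\phi\circ\Lambda=\e^\zeta\phi$ and $[\phi]_{\operatorname{Re}\zeta}<\infty$. Let $Y^\zeta$ be the space of $f$ with $f\circ\Lambda=\e^{\zeta-1}f$ and $f\in L^6(S_1)$. If $\operatorname{Re}\zeta<\theta a$, then $\mc L$ maps $X^\zeta$ to $Y^\zeta$, and $\mc L(\zeta):=\vr^{-\zeta}\mc L\vr^\zeta:X^0\to Y^0$ is holomorphic in $\zeta$.

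\emph{Step 1: $\mc L(\zeta)$ is a Fredholm operator of index zero.} Let $\mc L_0:=\partial_t-\bar h\Delta+\vr^{-1}$. By \eqref{V}, $\mc L(\zeta)-\mc L_0$ is bounded with respect to the norm $\sup(|\phi|+\vr^b|\na\phi|)$, and hence compact on $X^0$. So it suffices to show that $\mc L_0:X^0\to Y^0$ is bijective.

Interior $L^6$ estimates in backward cylinders \cite{LSU} hold up to $t=0$ away from the origin. They give $[\phi]_0\le C\|\mc L_0\phi\|_{-1}+C\|\phi\|_{L^6(S_1)}$, so the range is closed. A real element of the kernel attains its extrema in $\overline\HH\setminus\{(0,0)\}$, and therefore vanishes by the maximum principle.

Now let $f\in Y^0$ with $0\le\vr f\le1$. Solve $\mc L_0\phi=f$ with zero parabolic boundary values in cylinders exhausting $\HH$. The solutions increase and lie between $0$ and $1$. Their limit is independent of the exhaustion, hence invariant under $\Lambda$, and it belongs to $X^0$ by the interior estimates. Since such $f$ span a dense subspace of $Y^0$, $\mc L_0$ is onto.

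\emph{Step 2: $\mc L(\zeta)$ is injective for large negative $\zeta$.} Let $\zeta<-\frac{3b}2$, let $\phi\in X^\zeta$ be real with $\mc L\phi=0$, and let $\psi:=\mc V\phi$. Then
\[
J(t):=\int_{\R^3}\big(\phi^2+\psi^2+\vr^{2b}|\na\psi|^2\big)
\]
is finite. We test $\mc L\phi=0$ by $\phi$, and use $\psi_t=\frac{\bar z}{\bar g}(\phi-\psi)$ and its gradient. Since $\bar h\simeq\vr^{2b-1}$ and $|\na\bar h|\le C\vr^{b-1}$, Young's inequality absorbs all terms containing $\na\phi$ into $\int\bar h|\na\phi|^2$. As $\vr\ge|t|$, we obtain $J'\le C_0J/|t|$ with $C_0$ independent of $\zeta$. Hence
\[
J(t)\le\e^{C_0}J(\e t)=\e^{C_0+2\zeta+3b}J(t),
\]
and $\phi=0$ if $C_0+2\zeta+3b<0$.

\emph{Step 3: Construction of $\mc R$.} By the analytic Fredholm theorem, $\mc L(\zeta)$ has a holomorphic inverse outside a discrete subset of $\{\operatorname{Re}\zeta<\theta a\}$. This subset is $2\pi i$-periodic, because $X^\zeta$ and $Y^\zeta$ are. We can thus choose $0<\mu_-<\mu<\mu_+<\frac a8$ such that it does not meet the strip $\mu_-\le\operatorname{Re}\zeta\le\mu_+$.

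For $f$ supported in $S_1$ let $f_\zeta:=\sum_{j\in\mathbb Z}\e^{(1-\zeta)j}f\circ\Lambda^j\in Y^\zeta$, and let $\phi_\zeta\in X^\zeta$ solve $\mc L\phi_\zeta=f_\zeta$. By periodicity and Cauchy's theorem,
\[
\phi:=\frac1{2\pi}\int_0^{2\pi}\phi_{\sigma+i\eta}\,d\eta
\]
is independent of $\sigma\in[\mu_-,\mu_+]$. It satisfies $\mc L\phi=f$ and $[\phi]_{\mu_\pm}\le C\|f\|_{L^6(S_1)}$.

For general $f$, scaling gives solutions $\phi_j$ of $\mc L\phi_j=f\mathbf 1_{S_{\e^j}}$ with $[\phi_j]_{\mu_\pm}\le C\e^{j(\mu-\mu_\pm)}\|f\|_{\mu-1}$. Since $\sum_j\e^{j\mu}\min_\pm(\lambda\e^{-j})^{\mu_\pm}\le C\lambda^\mu$, the sum $\mc Rf:=\sum_j\phi_j$ has the required properties.
\end{proof}

\section{Blow-up in \eqref{0}. Proof of Theorem~\ref{theo1}}\label{s4}
We assume $x_0=0$ and place the blow-up at time $0$. On $\Om\times(-1,0)$ the function $\vr$ is bounded, and so $\vr^{1/2}\le C\vr^b$. Signal diffusion acts on the length scale $\vr^{1/2}$, which near the singularity is much smaller than the scale $\vr^b$ of the profile. The next lemma turns this into an estimate. Let
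\[
\sigma_0:=-\theta a-1+\tfrac78a.
\]

\begin{lem}\label{l9}
Let $w_t-\Delta w=f$ in $\Om\times(-1,0)$, with $\partial_\nu w=0$ and $w(\cdot,-1)=0$. Then
\[
|w|+\vr^b|\na w|\le C\|f\|_{\sigma_0}\,\bar g\,\vr^\mu\qquad\text{and}\qquad\|w_t/\bar g\|_{\mu-1}\le C\|f\|_{\sigma_0}.
\]
\end{lem}
\begin{proof}
Let $\|f\|_{\sigma_0}=1$ and $m:=\theta a-\frac58a>0$. Then $\|f\|_{L^6(S_\ell)}\le\ell^{-m-7/12}$. For $t\le1$ the Neumann heat kernel is bounded by $Ct^{-3/2}\e^{-|x-y|^2/(Ct)}$ \cite{Davies}. As $t>-\e\ell$ on $S_\ell$, H\"older's inequality shows that $f\mathbf 1_{S_\ell}$ contributes at most $C\ell^{-m}$ to $|w(x,t)|$.

Let $\lambda:=\vr(x,t)$. If $\ell/\lambda$ is small, this contribution vanishes unless $t>-\e\ell$. In that case $x$ has distance at least $\lambda^{1/2}/C$ from all slices of $S_\ell$, and we gain a factor $\e^{-\lambda/(C\ell)}$. Summation over $\ell\in\e^{\mathbb Z}$ gives $|w|\le C\vr^{-m}$.

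Extend $w$ by zero to $t<-1$. For small fixed $\kappa$ we have $\vr\simeq\lambda$ in the cylinder $Q:=(B_{\kappa\sqrt\lambda}(x)\cap\Om)\times(t-\kappa^2\lambda,t)$ and in its double. The local $L^6$ estimates for the Neumann problem \cite{LSU} yield
\[
\|w_t\|_{L^6(Q)}\le C|Q|^{1/6}\lambda^{-m-1}\qquad\text{and}\qquad\|\na w\|_{L^\infty(Q)}\le C\lambda^{-m-1/2}.
\]
A covering with bounded overlap gives $\|w_t\|_{-m-1}\le C$. The claims follow because $b-m-\frac12=-\theta a+\frac a8$ and $\mu<\frac a8$.
\end{proof}

\noindent{\bf The ansatz.}\quad
By density we may assume that $n_\star,c_\star\in C^\infty(\bom)$ are positive and constant near $\partial\Om$, and that $u_\star\in C^\infty_{0,\sigma}(\Om)$. Fix $r\in(0,1)$ with $\overline{B_{4r}}\subset\Om$, and smooth cut-off functions with values in $[0,1]$ such that
\begin{itemize}
\item $\omega_0=1$ in $B_{3r}$ and $\omega_0=0$ outside $B_{4r}$;
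\item $\omega_1=1$ in $B_{2r}$ and $\omega_1=0$ outside $B_{3r}$;
\item $\omega_2=0$ in $B_r$ and $\omega_2=1$ outside $B_{2r}$.
\end{itemize}
Let
\[
\hat n:=\omega_0\frac{\bar z}{\chi\bar g}+(1-\omega_0)n_\star,\quad\hat c:=\omega_0\bar g^{-1/\chi}+(1-\omega_0)c_\star,\quad\hat g:=\hat c^{-\chi},\quad\hat z:=\chi\hat n\hat g.
\]
Let $\tilde h:=\min\{\hat g^{1/\theta},M\}$, with $M$ so large that $\tilde h=\hat g^{1/\theta}$ outside $B_r$. This function is continuous and positive on $\bom\times[-1,0]$.

For $\delta,T\in(0,1)$, let $\mc B$ be the set of triples $(f_1,f_2,v)$ of functions on $\Om\times(-T,0)$ with
\[
\|f_1\|_{\mu-1}\le\delta,\qquad\|f_2\|_{\sigma_0}\le\delta^2,\qquad\|v\|:=\|v\|_{L^\infty((-T,0);L^8_\sigma(\Om))}\le1.
\]
It is complete in the metric $d$ induced by $\|f_1\|_{\mu-1}+\delta^{-1}\|f_2\|_{\sigma_0}+\|v\|$. Below, constants are independent of $\delta$ and $T$.

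Given such a triple, let $\phi_1:=\mc R(\mathbf 1_{B_{2r}}f_1)$. Let $\phi_2$ and $w$ solve
\[
\partial_t\phi_2-\tilde h\Delta\phi_2=\mathbf 1_{\Om\setminus B_{2r}}f_1,\qquad w_t-\Delta w=f_2\qquad\text{in }\Om\times(-1,0),
\]
with zero Neumann and initial data. Maximal regularity for continuous coefficients \cite{DHP} bounds $\phi_2$ in $W^{2,1}_6$ by $C\|f_1\|_{\mu-1}$. With $A$ denoting the Stokes operator, put
\begin{gather*}
\phi:=\omega_1\phi_1+\omega_2\phi_2,\qquad z:=\hat z(1+\phi),\qquad g_0:=\hat g(1+\omega_1\mc V\phi_1),\qquad g:=g_0+w,\\
n:=\frac z{\chi g},\qquad u:=\e^{-(t+T)A}u_\star+v.
\end{gather*}
If we write $g=\hat g(1+\psi)$, then \eqref{emb}, \eqref{V} and Lemmas~\ref{l8} and~\ref{l9} give
\begin{equation}\label{small}
|\phi|+|\psi|+\vr^b\big(|\na\phi|+|\na\psi|\big)\le C\delta\vr^\mu.
\end{equation}
In particular, $z\simeq\hat z$ and $g\simeq\hat g$ for small $\delta$. With the Helmholtz projection $\mc P$, we define on $\Om\times(-T,0)$
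\begin{align*}
\mc T_1&:=f_1-\frac1{\hat z}\Big\{\mc E(z,g)+\frac zg(z-g_t)+u\cdot\Big(\na z-\frac zg\na g\Big)\Big\},\\
\mc T_2&:=z-\partial_tg_0+\Delta g_0-\frac{\chi+1}\chi\frac{|\na g|^2}g-u\cdot\na g,\\
\mc T_3&:=\int_{-T}^t\e^{-(t-\tau)A}\mc P\big\{n\na\Phi-\na\cdot(u\otimes u)\big\}\,d\tau.
\end{align*}
At a fixed point of $\mc T:=(\mc T_1,\mc T_2,\mc T_3)$, the pair $(z,g)$ solves \eqref{zg} with Neumann conditions, and $u$ is a mild solution of the Navier--Stokes equations with force $n\na\Phi$.

\begin{lem}\label{l10}
If first $\delta$ and then $T$ are chosen sufficiently small, $\mc T$ is a contraction of $\mc B$ into itself.
\end{lem}
\begin{proof}
Let $\eta:=\frac a8$. Since $\lambda^\eta\min\{1,T/\lambda\}^{1/6}\le T^\eta$, every function $f$ on $\Om\times(-T,0)$ satisfies
\begin{equation}\label{short}
\|f\|_{\sigma-\eta}\le CT^\eta\langle f\rangle_\sigma.
\end{equation}
We also note that $\langle u\rangle_{-b}\le C$, because $u$ is bounded in $L^6(\Om)$.

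\emph{The second component.} The function $z-\partial_tg_0$ vanishes in $B_r$ and is bounded outside. Lemma~\ref{l7}, \eqref{V} and \eqref{small} therefore give $\langle\mc T_2\rangle_{-\theta a-2b}\le C$. As $-\theta a-2b-\eta=\sigma_0$, \eqref{short} yields $\|\mc T_2\|_{\sigma_0}\le CT^\eta$.

\emph{The first component.} The transport term is bounded by $C|u|\vr^{-b}$. By \eqref{short} and $\mu-1\le-2b-\eta$, it contributes at most $CT^\eta$ to $\|\mc T_1\|_{\mu-1}$.

In $B_r$ we have $\phi=\phi_1$, $\mc L\phi_1=f_1$, $\psi=\mc V\phi_1+w/\bar g$ and $z-g_t=-w_t$. Taylor expansion in \eqref{exp} bounds the rest of $\mc T_1$ there by
\[
C\delta\,\bar h|\Delta\phi_1|+C\delta^2\vr^{\mu-1}+C\,\frac{|w|+\vr^b|\na w|}{\vr\bar g}+C\,\frac{|w_t|}{\bar g}.
\]
By Lemmas~\ref{l8} and~\ref{l9}, the norm $\|\cdot\|_{\mu-1}$ of this expression is at most $C\delta^2$.

Outside $B_r$ we have $\vr\simeq1$. There $\phi_t-\hat g^{1/\theta}\Delta\phi-f_1$ is bounded, since it only involves $\phi_1,\phi_2,\mc V\phi_1$ and their gradients. So the rest of $\mc T_1$ is the sum of $(g^{1/\theta}-\hat g^{1/\theta})\Delta\phi$, of $zw_t/(\hat zg)$ and of a bounded function. Applying \eqref{short} to the last one, we obtain altogether
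\[
\|\mc T_1\|_{\mu-1}\le C\delta^2+CT^\eta.
\]

\emph{The third component.} Let $p\in[8,\infty)$. From $n\le C/\vr$ we get $\|n(\cdot,\tau)\|_{L^p(\Om)}\le C|\tau|^{-1+3b/p}$. For $\tau\le1$, the operator $\e^{-\tau A}\mc P\na\cdot{}$ maps $L^4$ to $L^p$ with norm at most $C\tau^{-7/8}$ \cite{Giga}. Hence
\begin{equation}\label{fluid}
\sup_t\|\mc T_3(\cdot,t)\|_{L^p(\Om)}\le C_p\big(T^{3b/p}+T^{1/8}\big),
\end{equation}
and in particular $\|\mc T_3\|\le CT^\eta$.

\emph{Differences.} In $\mc T_1$ and $\mc T_2$, each term estimated above is a smooth function of the quantities in \eqref{small} and of the corresponding ones for $\phi_1,\phi_2,\mc V\phi_1,w/\bar g$, multiplied by at most one of $\Delta\phi$, $\Delta g_0$, $w_t$ and $u$. All of these depend affinely on $(f_1,f_2,v)$, and the Taylor remainder of $G$ has Lipschitz constant at most $C\delta$. The map $\mc T_3$ is linear in $n$ and quadratic in $u$. For two triples at distance $d$, whose second components thus differ by at most $\delta d$, the same estimates give
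\[
\|\mc T_1-\tilde{\mc T}_1\|_{\mu-1}\le C(\delta+T^\eta)d,\qquad\|\mc T_2-\tilde{\mc T}_2\|_{\sigma_0}+\|\mc T_3-\tilde{\mc T}_3\|\le CT^\eta d.
\]
It remains to take $\delta$ small and $T^\eta\le\delta^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo1}]
Take the fixed point from Lemma~\ref{l10}, and let $c:=g^{-1/\chi}$. For each $\tau\in(0,T)$, the functions $n$ and $c$ are positive, belong to $W^{2,1}_6(\Om\times(-T,-\tau))$, and solve their equations in \eqref{0}. In particular, they and their gradients are H\"older continuous there. The mild solution $u\in L^\infty((-T,0);L^8_\sigma(\Om))$ has a locally H\"older continuous force, and so it is classical for $t\in(-T,0)$ \cite{Giga,Sol}. Schauder theory \cite{LSU}, applied first to $c$ and then to $n$, shows that the whole solution is classical for these $t$.

We restrict it to $[-\frac T2,0)$ and translate time, so that $T_*=\frac T2$. Then \eqref{rate} follows from Lemma~\ref{l7} and \eqref{small}, and \eqref{ubd} follows from \eqref{fluid}. Since $\frac1b<3$, the pair $(\hat n,\hat c)(\cdot,t)$ tends to $(n_\star,c_\star)$ in $L^1(\Om)$ as $r\searrow0$, uniformly for $t\in(-1,0)$. Choosing $r$, $\delta$ and $T$ small, in this order, gives \eqref{dense} and $T_*<\varepsilon$. If $\Phi\equiv0$ and $u_\star=0$, then $\mc T$ preserves the condition $v=0$, so that $u\equiv0$.
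\end{proof}

\section{The case of local sensing. Proof of Theorem~\ref{theo2}}\label{s5}
We now assume the hypotheses of Theorem~\ref{theo2}. Let $h:=c^{-\al}$, which has a positive lower bound by the maximum principle. In this section a bar denotes the spatial mean, so that $\overline n$ is constant. Let $B$ be the Neumann realization of $-\Delta$ on functions of mean zero, and put
\[
\varphi:=B^{-1}(n-\overline n),\qquad\xi:=-B^{-1}\na\cdot(nu).
\]
The first equation in \eqref{0} then reads
\begin{equation}\label{pot}
\varphi_t+nh=\overline{nh}+\xi.
\end{equation}
We use that $B^{-1}\na\cdot{}$ is bounded from $L^q(\Om)$ to $W^{1,q}(\Om)$ for $1<q<\infty$. Also $\varphi\ge-C$, because the Neumann Green function is bounded from below.

The first step combines the duality estimate of \cite{TW,FW} with a comparison argument for $\varphi$ of the kind introduced for production models in \cite{FJ}.

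\begin{lem}\label{l11}
The function $h$ is bounded in $\Om\times(0,T)$, and $\xi\in L^2((0,T);L^{24/7}(\Om))$.
\end{lem}
\begin{proof}
Testing \eqref{pot} by $n-\overline n$, and using the equation for $c$, we find
\[
\frac12\frac d{dt}\io|\na\varphi|^2+\io n^2h=\overline n\io nh+\io nu\cdot\na\varphi,\qquad\frac d{dt}\io h\le\al\io nh.
\]
The transport term is at most $\|n\|_{L^2}\|u\|_{L^6}\|\na\varphi\|_{L^3}\le C\|n\|_{L^2}^{3/2}\|\na\varphi\|_{L^2}^{1/2}$. The inequalities of Young and Gronwall now show that $\int_0^T\io(n^2+nh)<\infty$. Hence $nu\in L^2((0,T);L^{8/5}(\Om))$, which gives the claim on $\xi$.

Let $W:=\int_0^tnh$. Pointwise in $\Om$ we have
\[
\int_0^tn|u|\le CW^{3/4}\Big(\int_0^tn^2\Big)^{1/8}\Big(\int_0^t|u|^8\Big)^{1/8}.
\]
Taking the $L^4$ norm gives $\|\int_0^t\xi\|_{L^\infty}\le C\|W\|_{L^\infty}^{3/4}$. Integration of \eqref{pot} thus yields $\varphi+W\le C+C\|W\|_{L^\infty}^{3/4}$, so that $W$ and $\varphi$ are bounded.

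Let $k$ solve $k_t-\Delta k=\overline{nh}+\xi+\frac14|u|^2$ with zero Neumann and initial data. By the smoothing estimates for the heat semigroup, $k$ is bounded. Since $(\partial_t-\Delta)\ln\frac1c\le n+\frac14|u|^2$, the function $y:=\ln\frac1c+\varphi-k$ satisfies
\[
y_t-\Delta y\le n(2-h).
\]
The right-hand side is nonpositive wherever $y$ exceeds a suitable constant. By the maximum principle $y$ is bounded from above, and hence so is $h$.
\end{proof}

To obtain continuity up to time $T$, we compare \eqref{pot} with two heat equations with constant coefficients. A related idea is used in \cite{BDD}. We need the following consequence of the Li--Yau estimate for the Neumann problem \cite{Wang}: for each $K>1$ there is $C>0$ such that
\begin{equation}\label{LY}
\e^{\tau\Delta}f\le C\e^{\tau'\Delta}f\qquad\text{whenever }f\ge0\text{ and }0<\tau\le\tau'\le K\min\{\tau,1\}.
\end{equation}

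\begin{lem}\label{l12}
The function $h$ extends continuously to $\bom\times[0,T]$.
\end{lem}
\begin{proof}
Let $\kappa_1:=\inf h$ and $\kappa_2:=\sup h+1$. Fix $(x,t)\in\Om\times(0,T)$, and put
\[
J(\tau):=\int_0^\tau\big(\e^{\kappa_2s\Delta}n(\cdot,t-s)\big)(x)\,ds,\qquad\tau\in(0,t].
\]
By \eqref{pot}, $\varphi_t-\kappa_i\Delta\varphi=(\kappa_i-h)n+\xi+O(1)$. We apply Duhamel's formula on $(t-\tau,t)$ for $i=1,2$ and subtract. By Lemma~\ref{l11}, the last two terms contribute $O(\tau^{1/16})$. Using $-\Delta\varphi\le n$ and \eqref{LY}, we obtain at $x$
\begin{align*}
J(\tau)&\le\big(\e^{\kappa_1\tau\Delta}-\e^{\kappa_2\tau\Delta}\big)\varphi(\cdot,t-\tau)+C\tau^{1/16}\\
&\le\int_{\kappa_1\tau}^{\kappa_2\tau}\e^{s\Delta}n(\cdot,t-\tau)\,ds+C\tau^{1/16}\le\frac\tau\eta J'(\tau)+C\tau^{1/16}
\end{align*}
with some $\eta\in(0,\frac1{16})$ independent of $(x,t)$. For $\tau=t$ this gives $J(t)\le Ct^{1/16}$, since $n(\cdot,0)$ is bounded. Integrating $(\tau^{-\eta}J)'\ge-C\tau^{1/16-\eta-1}$ over $(\tau,t)$ then shows that $J(\tau)\le C\tau^\eta$.

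We insert this into Duhamel's formula for $c$. Together with \eqref{LY} and $\|\e^{s\Delta}\na\cdot(uc)\|_{L^\infty}\le Cs^{-11/16}$, it gives
\[
\|c(\cdot,t)-\e^{(t-t_0)\Delta}c(\cdot,t_0)\|_{L^\infty(\Om)}\le C(T-t_0)^\eta\qquad\text{for }0<t_0<t<T.
\]
Hence $c(\cdot,t)$ converges uniformly as $t\nearrow T$, and the limit is positive by Lemma~\ref{l11}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo2}]
The bound for $\frac1c$ is contained in Lemma~\ref{l11}. By Lemma~\ref{l12}, maximal $L^8$ regularity \cite{DHP} applies to
\[
\varphi_t-h\Delta\varphi=\overline{nh}-\overline nh+\xi
\]
on $(0,t)$, with a constant independent of $t<T$. By the Sobolev embedding and conservation of mass,
\[
\|\xi\|_{L^8}\le C\|nu\|_{L^{24/11}}\le C\|n\|_{L^3}\le\varepsilon\|n\|_{L^8}+C_\varepsilon\qquad\text{for every }\varepsilon>0.
\]
Since $n=\overline n-\Delta\varphi$, we obtain $n\in L^8(\Om\times(0,T))$. The equation for $c$ now gives $c\in W^{2,1}_8(\Om\times(0,T))$, so $\na c$ is bounded. Finally, $n_t=\na\cdot(h\na n+n(\na h-u))$ is uniformly parabolic with a drift in $L^\infty((0,T);L^8(\Om))$, and Moser iteration shows that $n$ is bounded.
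\end{proof}

\end{document}
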